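\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{\Large\bf A short proof of existence and representation\\ for non-coercive first order Mean Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Mannucci, Marchi, Mariconda and Tchou: first order Mean Field Games of Grushin type have a solution, and the distribution of the players is the push-forward of the initial one through the characteristic flow. We perturb the running cost by a test function and compare the two value functions. Integrating the equation for their difference against the Lebesgue measure bounds the density of the players. Integrating it against a solution of the continuity equation identifies that solution. The proof uses neither vanishing viscosity nor the superposition principle, and it requires nothing of the set where the dynamics degenerate.
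\end{abstract}

\section{Introduction}

This paper concerns the Mean Field Game (MFG) system
\begin{equation}\label{MFG}
\left\{\begin{array}{lll}
(i)& -\partial_t u+H(x,Du)=F(x,m(t))&\text{in }Q:=\R^2\times(0,T),\\
(ii)& \partial_t m-\diver(m\,\partial_pH(x,Du))=0&\text{in }Q,\\
(iii)& m(0)=m_0,\quad u(x,T)=G(x,m(T))&\text{on }\R^2,
\end{array}\right.
\end{equation}
with the Hamiltonian
\[
H(x,p)=\tfrac12\big(p_1^2+h^2(x_1)p_2^2\big).
\]
The system describes a population of agents who move according to
\begin{equation}\label{dyn}
\gamma_1'(s)=\alpha_1(s),\qquad \gamma_2'(s)=h(\gamma_1(s))\,\alpha_2(s)
\end{equation}
and pay the running cost $\frac12|\alpha|^2+F$ and the final cost $G$. Where $h$ vanishes an agent cannot move vertically, and $H$ fails to be coercive.

MFG were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}; the coercive first order case is presented in \cite{C}. Mannucci, Marchi, Mariconda and Tchou \cite[Theorem 1.1]{MMMT} proved that \eqref{MFG} has a solution and that $m$ is transported by the characteristic flow. They construct a bounded solution of the continuity equation by vanishing viscosity. They then identify it, following \cite{CH}, through the superposition principle \cite[Theorem 8.2.1]{AGS}. This step rests on a theorem on the non-bifurcation of optimal trajectories and on a calculus of generalized differentials adapted to \eqref{dyn}. Related results for control of the acceleration and for the Heisenberg group are in \cite{AMMT,MMT}.

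A second approach looks for an equilibrium as a measure on paths; see \cite{CC}, and \cite{CM,GS} for linear and control-affine dynamics. The existence of such a measure does not by itself bound the density, nor does it show that a given solution of \eqref{MFG} is carried by optimal paths. For agents who control their velocity, existence has also been obtained recently from the convergence of a numerical scheme \cite{CCS}.

Our aim is to derive the result of \cite{MMMT} from one identity. Freeze $m$ in the costs, subtract $\eps\phi$ from the running cost, where $\phi$ is a test function, and call $u^\eps$ the new value function. Then $w=(u-u^\eps)/\eps$ satisfies, in the notation fixed below,
\[
-\partial_t w+\tfrac12D_G(u+u^\eps)\cdot D_Gw=\phi ,
\]
and $w(x,0)$ is bounded below by the integral of $\phi$ along the optimal trajectory from $x$. Integration in $dx$ shows that optimal trajectories do not concentrate. Hence almost all of them meet the singular set of $u$ only for a negligible set of times, and no study of the differentiability of $u$ along them is needed. Integration in $dm$ shows that the continuity equation has only one solution. Apart from basic real analysis, we quote only Schauder's theorem and the textbook characterization of the value function for a compact control set.

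The ingredients have precedents. Section \ref{sec:OC} adapts standard arguments of optimal control \cite{CS,C}, and the fixed point scheme of Section \ref{sec:main} is that of \cite{C,MMMT}. The integration in $dx$ is the $L^1$-stability estimate for semiconcave solutions, which goes back to Douglis and Kruzhkov; see Lin and Tadmor \cite{LT}. Testing the continuity equation with a difference of value functions is the device of the uniqueness proof in \cite{LL}. Identifying a push-forward by differentiating a perturbed minimum is the idea of Gangbo's proof of the polar factorization \cite{G}. Finally, Esteve-Yag\"ue and Zuazua \cite{EZ} differentiate viscosity solutions with respect to the initial datum, for uniformly convex Hamiltonians, and in some cases relate the derivative to a transport equation. Our contribution is to combine these ideas so that the degeneracy of $H$ plays no role.

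\medskip
\noindent\underline{Notations and Assumptions}.
We set $\sigma(x)=\mathrm{diag}(1,h(x_1))$ and $D_G\phi=\sigma D\phi$, where $D$ is the gradient in $x$. The space $\cP_1$ of probability measures on $\R^2$ with finite first moment carries the Kantorovich--Rubinstein distance ${\bf d}_1$. The norm $\|\cdot\|_{C^2}$ is the supremum norm of a function and of its first two derivatives. We assume:
\begin{itemize}
\item[(H1)] $F$ and $G$ are continuous on $\R^2\times\cP_1$;
\item[(H2)] $m\mapsto F(\cdot,m)$ is Lipschitz from $\cP_1$ to $C^2(\R^2)$, and $\|F(\cdot,m)\|_{C^2}$, $\|G(\cdot,m)\|_{C^2}$ are bounded uniformly in $m$;
\item[(H3)] $h\in C^2(\R)$ and $\|h\|_{C^2}<\infty$;
\item[(H4)] $m_0\in\cP_1$ has a bounded density with compact support, also called $m_0$.
\end{itemize}
For a Lipschitz function $u$, the drift in \eqref{MFG}-(ii) is
\[
b:=-\sigma D_Gu=-\big(u_{x_1},\,h^2(x_1)u_{x_2}\big).
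\]
We read $hu_{x_2}$ as $0$ where $h(x_1)=0$. Thus $D_Gu$ and $b$ are defined on the Borel set $\cD\subset Q$ where $u_{x_1}$ exists and either $u_{x_2}$ exists or $h(x_1)=0$. By Rademacher's theorem, $Q\setminus\cD$ is Lebesgue negligible.

\begin{definition}\label{def:sol}
A pair $(u,m)$ solves \eqref{MFG} when:
\begin{itemize}
\item[1)] $u\in W^{1,\infty}(\R^2\times[0,T])$, $m\in C^0([0,T];\cP_1)$, and {\rm(iii)} holds;
\item[2)] $u$ is a viscosity solution of {\rm(i)};
\item[3)] $m$ is a distributional solution of {\rm(ii)}: the measure $dm(t)\,dt$ is concentrated on $\cD$, and
\begin{equation}\label{weak}
\int_0^T\!\!\int_{\R^2}(\partial_t\psi+b\cdot D\psi)\,dm(t)\,dt=0\qquad\forall\psi\in C_c^\infty(Q).
\end{equation}
\end{itemize}
\end{definition}
The condition on $\cD$ only gives a meaning to \eqref{weak}; it is automatic when $m$ has a density. Likewise, a solution of the characteristic system
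\begin{equation}\label{flow}
\left\{\begin{array}{l}
y_1'(s)=-u_{x_1}(y(s),s),\\
y_2'(s)=-h^2(y_1(s))\,u_{x_2}(y(s),s),
\end{array}\right.\qquad y(0)=x,
\end{equation}
is an absolutely continuous curve on $[0,T]$, starting at $x$, such that $(y(s),s)\in\cD$ and $y'(s)=b(y(s),s)$ for a.e.\ $s$.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H4)}.
\begin{enumerate}
\item System \eqref{MFG} has a solution.
\item Let $(u,m)$ be any solution. For a.e.\ $x\in\R^2$, problem \eqref{flow} has exactly one solution $\gamma_x$, which is the only optimal trajectory from $x$ at time $0$. For every $t\in[0,T]$, $m(t)$ is the push-forward of $m_0$ through $x\mapsto\gamma_x(t)$. Moreover $m$ is Lipschitz from $[0,T]$ to $\cP_1$ and has a bounded density.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{MMMT} the density $m_0$ is also of class $C^{2,\delta}$, and the proof uses that $\{h=0\}$ is totally disconnected and negligible. We need none of these conditions.
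\end{remark}

Section \ref{sec:OC} treats the control problem with given costs. Section \ref{sec:CE} contains the perturbation argument and solves the continuity equation. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\section{The optimal control problem}\label{sec:OC}

In this section and the next one, the costs are two given functions $f$ and $g$.

\begin{hypothesis}\label{hyp}
The function $f$ is uniformly continuous on $\R^2\times[0,T]$, and
\[
\|f(\cdot,t)\|_{C^2}+\|g\|_{C^2}+\|h\|_{C^2}\le K\qquad\forall t\in[0,T].
\]
\end{hypothesis}
Then $Df$ is continuous, being a uniform limit of difference quotients. The constants $C$, $R$, $L$, $\Lambda$ depend only on $K$ and $T$, and $C$ may change from line to line.

For $\alpha\in L^2([t,T];\R^2)$, the solution of \eqref{dyn} with $\gamma(t)=x$ is
\begin{equation}\label{traj}
\gamma_1(s)=x_1+\int_t^s\alpha_1\,d\tau,\qquad
\gamma_2(s)=x_2+\int_t^sh(\gamma_1)\alpha_2\,d\tau .
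\end{equation}

\begin{definition}
The cost and the value function are
\[
J(x,t,\alpha)=\int_t^T\Big[\tfrac12|\alpha(s)|^2+f(\gamma(s),s)\Big]ds+g(\gamma(T)),\qquad
u(x,t)=\inf_\alpha J(x,t,\alpha).
\]
A minimizer $\alpha$ and its trajectory $\gamma$ are called optimal for $(x,t)$.
\end{definition}
If $\alpha$ is optimal for $(x,t)$, its restriction to $[s,T]$ is optimal for $(\gamma(s),s)$, since otherwise we could improve $\alpha$ on that interval. Hence
\begin{equation}\label{dpp}
u(x,t)=\int_t^s\Big[\tfrac12|\alpha|^2+f(\gamma(\tau),\tau)\Big]d\tau+u(\gamma(s),s),\qquad t\le s\le T.
\end{equation}

\subsection{The value function and the optimal trajectories}

\begin{lemma}[Existence, stability and semiconcavity]\label{lem:basic}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item Every $(x,t)$ has an optimal control.
\item Let $(f_n,g_n)$ satisfy Hypothesis \ref{hyp} with the same $K$ and converge pointwise to $(f,g)$. Let $\gamma^n$ be optimal for $(x,t)$ with costs $(f_n,g_n)$. If the limit problem has only one optimal trajectory $\gamma$ for $(x,t)$, then $\gamma^n\to\gamma$ uniformly.
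\item $|u|\le C$, the function $u(\cdot,t)$ is $C$-Lipschitz, and $u(\cdot,t)-\frac C2|\cdot|^2$ is concave.
\end{enumerate}
\end{lemma}
\begin{proof}
Comparison with $\alpha=0$ shows that only controls with $\|\alpha\|_{L^2}\le R:=2\sqrt{K(T+1)}$ matter. A sequence $\alpha^n$ of such controls has a subsequence converging weakly to some $\alpha$. By \eqref{traj} the trajectories are equicontinuous and converge uniformly to the trajectory of $\alpha$: first their first components, then their second ones. Denoting by $J_n$ the cost with data $(f_n,g_n)$, we get along this subsequence
\[
J(x,t,\alpha)\le\liminf_n J_n(x,t,\alpha^n).
\]
With $J_n=J$ and a minimizing sequence, this proves Point 1. If $\alpha^n$ minimizes $J_n$, the right-hand side is at most $\lim_nJ_n(x,t,\beta)=J(x,t,\beta)$ for every $\beta$. So $\alpha$ is optimal, and Point 2 follows.

For $\|\alpha\|_{L^2}\le R$, formula \eqref{traj} bounds the first and second derivatives of $x\mapsto\gamma(s)$ by $C$. Therefore
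\begin{equation}\label{C2}
\|J(\cdot,t,\alpha)\|_{C^2}\le C .
\end{equation}
Each $J(\cdot,t,\alpha)$ thus has the three properties in Point 3, and they pass to the infimum.
\end{proof}

\begin{proposition}[Necessary conditions]\label{prop:pmp}
Let $\alpha$ and $\gamma$ be optimal for $(x,t)$. There is an arc $p$ such that $\alpha=-\sigma(\gamma)p$ and $(\gamma,p)$ is a $C^1$ solution on $[t,T]$ of
\begin{equation}\label{ham}
\gamma'=-\sigma^2(\gamma)p,\qquad p'=\big((hh')(\gamma_1)\,p_2^2,\,0\big)-Df(\gamma,s).
\end{equation}
Moreover $|\alpha|,|\gamma'|\le L$, and $p_i(s)=u_{x_i}(\gamma(s),s)$ whenever this derivative exists. In particular,
\begin{equation}\label{feedback}
\alpha(s)=-D_Gu(\gamma(s),s),\quad\gamma'(s)=b(\gamma(s),s)\qquad\text{if }(\gamma(s),s)\in\cD.
\end{equation}
\end{proposition}
\begin{proof}
Let $p$ solve the linear system
\[
p_1'=-h'(\gamma_1)\alpha_2p_2-f_{x_1}(\gamma,s),\qquad p_2'=-f_{x_2}(\gamma,s),\qquad p(T)=Dg(\gamma(T)).
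\]
The derivative $\eta$ of the trajectory \eqref{traj} with respect to $(x,\alpha)$, in a direction $(\xi,\beta)$, satisfies
\[
\eta(t)=\xi,\qquad \eta_1'=\beta_1,\qquad \eta_2'=h'(\gamma_1)\alpha_2\eta_1+h(\gamma_1)\beta_2 .
\]
So $(p\cdot\eta)'=-Df\cdot\eta+\sigma(\gamma)p\cdot\beta$, and the derivative of $J$ in that direction is
\[
\int_t^T(\alpha\cdot\beta+Df\cdot\eta)\,ds+p(T)\cdot\eta(T)
=p(t)\cdot\xi+\int_t^T(\alpha+\sigma(\gamma)p)\cdot\beta\,ds .
\]
Optimality gives $\alpha=-\sigma(\gamma)p$ a.e., hence \eqref{ham}; we always use this continuous representative of $\alpha$. The same computation started at time $s$ gives $p(s)=D_xJ(\gamma(s),s,\alpha)$. By \eqref{C2}, $p$ is bounded by $C$, which bounds $\alpha$ and $\gamma'$. Finally, $J(\cdot,s,\alpha)-u(\cdot,s)$ has a minimum at $\gamma(s)$, so each of its partial derivatives that exists there is zero.
\end{proof}

Let $E\subset\R^2$ be the Borel set, of full measure, where $u(\cdot,0)$ is differentiable.

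\begin{corollary}\label{cor:unique}
For $x\in E$ there is exactly one optimal trajectory $\gamma_x$ for $(x,0)$, and $x\mapsto\gamma_x$ is Borel.
\end{corollary}
\begin{proof}
Every optimal trajectory comes from a solution of \eqref{ham} with initial value $(x,Du(x,0))$. The right-hand side of \eqref{ham} is locally Lipschitz in $(\gamma,p)$, uniformly in $s$. So the solution is unique and depends continuously on its initial value.
\end{proof}

\subsection{The Hamilton--Jacobi equation and its characteristics}

We recall a classical fact, a special case of \cite[Chapter 4, Theorem 2.5]{YZ}. Let the controls be restricted to a closed ball $U$, so that the dynamics and the costs are bounded, uniformly continuous, and uniformly Lipschitz in $x$. Then the value function is the only bounded uniformly continuous viscosity solution of
\begin{equation}\label{HU}
-\partial_tv+\max_{a\in U}\big\{-a\cdot D_Gv-\tfrac12|a|^2\big\}=f\quad\text{in }Q,\qquad v(\cdot,T)=g .
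\end{equation}

\begin{lemma}\label{lem:HJ}
The value function $u$ is the only viscosity solution in $W^{1,\infty}(\R^2\times[0,T])$ of
\begin{equation}\label{HJ}
-\partial_tu+\tfrac12|D_Gu|^2=f\quad\text{in }Q,\qquad u(\cdot,T)=g .
\end{equation}
In particular it satisfies this equation a.e.
\end{lemma}
\begin{proof}
By \eqref{dpp}, the bounds $|\alpha|,|\gamma'|\le L$ and Lemma \ref{lem:basic}-(3), $u$ is Lipschitz also in $t$. For every large ball $U$ centered at $0$, the restriction to $U$ does not change $u$. If $v$ is Lipschitz and $U$ is large, the maximum in \eqref{HU} equals the Hamiltonian $H$ at the gradient of every test function touching $v$. So \eqref{HU} and \eqref{HJ} are equivalent for $v$, and the fact recalled above applies. Lastly, a viscosity solution satisfies the equation wherever it is differentiable.
\end{proof}

\begin{lemma}\label{lem:drift}
\begin{enumerate}
\item The drift $b$ is bounded, and it is continuous on $\cD$.
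\item Every solution $y$ of \eqref{flow} is optimal for $(x,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Boundedness is clear. Suppose that $u_{x_i}$ exists at points $z_n\to z$ of $Q$ and at $z$. By semiconcavity,
\[
u(z_n+re_i)\le u(z_n)+r\,u_{x_i}(z_n)+Cr^2\qquad\forall r\in\R .
\]
Any limit point $q$ of $u_{x_i}(z_n)$ then satisfies $u(z+re_i)\le u(z)+rq+Cr^2$, which forces $q=u_{x_i}(z)$. This gives the continuity of $b_1$, and that of $b_2$ where $h\ne0$. Where $h=0$, use $|b_2|\le Ch^2$.

2. The curve $y$ is Lipschitz and is the trajectory of the control $a(s)=-D_Gu(y(s),s)$. Fix $s$ at which \eqref{flow} holds, and let $\alpha,\gamma$ be optimal for $(y(s),s)$. By \eqref{feedback}, $\alpha(s)=a(s)$ and $\gamma'(s)=y'(s)$. Since $u$ is Lipschitz, \eqref{dpp} gives, as $r\to0^+$,
\begin{align*}
u(y(s+r),s+r)&=u(\gamma(s+r),s+r)+o(r)\\
&=u(y(s),s)-r\big[\tfrac12|a(s)|^2+f(y(s),s)\big]+o(r).
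\end{align*}
This determines a.e.\ the derivative of the Lipschitz function $s\mapsto u(y(s),s)$. Integrating it, we find $u(x,0)=J(x,0,a)$.
\end{proof}

\section{The continuity equation}\label{sec:CE}

With $u$ and $b$ as in Section \ref{sec:OC}, we consider
\begin{equation}\label{CE}
\partial_tm+\diver(mb)=0\quad\text{in }Q,\qquad m(0)=m_0 .
\end{equation}
A solution is a curve $m\in C^0([0,T];\cP_1)$ that starts at $m_0$ and satisfies Point 3 of Definition \ref{def:sol}. Let $\mu(t)$ be the push-forward of $m_0$ through $x\mapsto\gamma_x(t)$. Since $|\gamma_x'|\le L$,
\begin{equation}\label{lip}
{\bf d}_1(\mu(t),\mu(s))\le L|t-s| .
\end{equation}

\begin{theorem}\label{thm:CE}
Assume Hypothesis \ref{hyp} and {\rm(H4)}. For a.e.\ $x$, the curve $\gamma_x$ is the unique solution of \eqref{flow}. The curve $\mu$ is the unique solution of \eqref{CE}, and $\mu(t)$ has a density bounded by $e^{\Lambda t}\|m_0\|_\infty$ for every $t\in[0,T]$.
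\end{theorem}

The theorem is the union of Propositions \ref{prop:ex} and \ref{prop:uniq}. Both follow from the next lemma.

\subsection{A perturbation of the running cost}

Let $\phi\in C_c^\infty(Q)$, and let $\eps>0$ be so small that $\eps\|\phi(\cdot,t)\|_{C^2}\le1$ for all $t$. Let $u^\eps$ be the value function with costs $(f-\eps\phi,g)$. These costs satisfy Hypothesis \ref{hyp} with $K+1$. From now on we use the constants corresponding to $K+1$, which serve for both problems and do not depend on $\phi$ or $\eps$. We set
\[
w^\eps:=\frac{u-u^\eps}{\eps}.
\]

\begin{lemma}\label{lem:key}
If $\gamma$ and $\gamma^\eps$ are optimal for $(x,t)$ in the original and in the perturbed problem respectively, then
\begin{equation}\label{sandwich}
\int_t^T\phi(\gamma(s),s)\,ds\le w^\eps(x,t)\le\int_t^T\phi(\gamma^\eps(s),s)\,ds .
\end{equation}
The function $w^\eps$ is Lipschitz, has compact support in $\R^2\times[0,T)$, and satisfies
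\begin{equation}\label{key}
-\partial_tw^\eps+\tfrac12D_G(u+u^\eps)\cdot D_Gw^\eps=\phi\qquad\text{a.e.\ in }Q .
\end{equation}
\end{lemma}
\begin{proof}
To get \eqref{sandwich}, use the optimal control of each problem as a competitor in the other. Both integrals vanish when $t$ is close to $T$. They also vanish when $|x|$ is large, because the two trajectories have speed at most $L$. By Lemma \ref{lem:HJ}, $u$ and $u^\eps$ are Lipschitz and solve their equations a.e. Subtracting these equations gives \eqref{key}.
\end{proof}

\subsection{Existence of a bounded solution}

\begin{proposition}\label{prop:ex}
For a.e.\ $x$, the curve $\gamma_x$ is the unique solution of \eqref{flow}. The curve $\mu$ solves \eqref{CE}, and $\mu(t)\le e^{\Lambda t}\|m_0\|_\infty\,dx$ for every $t$.
\end{proposition}
\begin{proof}
Take $\phi\ge0$ and one admissible $\eps$. Write $w=w^\eps$ and $v=\frac12(u+u^\eps)$. By \eqref{sandwich}, $w\ge0$. By Lemma \ref{lem:basic}-(3), $v_{x_ix_i}(\cdot,t)\le C$ in the sense of distributions. Hence
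\[
-\int_{\R^2}v_{x_i}\psi_{x_i}\,dx\le C\int_{\R^2}\psi\,dx
\]
for every compactly supported $\psi\ge0$ that is smooth or, by mollification, only Lipschitz. Choose $\psi=w(\cdot,t)$ for $i=1$ and $\psi=h^2w(\cdot,t)$ for $i=2$. As $h$ does not depend on $x_2$, the sum of the two inequalities gives
\[
-\int_{\R^2}D_Gv\cdot D_Gw\,dx\le\Lambda\int_{\R^2}w\,dx,\qquad\Lambda:=C(1+K^2).
\]
By \eqref{key}, the Lipschitz function $W(t)=\int w(x,t)\,dx$ therefore satisfies
\[
-W'(t)\le\Lambda W(t)+\int_{\R^2}\phi(x,t)\,dx\quad\text{a.e.},\qquad W(T)=0 .
\]
Multiply by $e^{\Lambda t}$, integrate, and use the first inequality in \eqref{sandwich}:
\begin{equation}\label{compress}
\int_{E}\int_0^T\phi(\gamma_x(t),t)\,dt\,dx\le W(0)\le\iint_Qe^{\Lambda t}\phi\,dx\,dt .
\end{equation}

Since $\phi\ge0$ is arbitrary, the image of the Lebesgue measure under $(x,t)\mapsto(\gamma_x(t),t)$ is at most $e^{\Lambda t}dx\,dt$. In particular it does not charge $Q\setminus\cD$. By Fubini's theorem, for a.e.\ $x$ we have $(\gamma_x(t),t)\in\cD$ for a.e.\ $t$, and then $\gamma_x$ solves \eqref{flow} by \eqref{feedback}. There is no other solution, by Lemma \ref{lem:drift}-(2) and Corollary \ref{cor:unique}.

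Estimate \eqref{compress} also gives $d\mu(t)\,dt\le e^{\Lambda t}\|m_0\|_\infty\,dx\,dt$. By \eqref{lip}, this bound holds at each time. Finally, for $\psi\in C_c^\infty(Q)$ and a.e.\ $x$,
\[
0=\int_0^T\frac{d}{dt}\psi(\gamma_x(t),t)\,dt=\int_0^T(\partial_t\psi+b\cdot D\psi)(\gamma_x(t),t)\,dt .
\]
Integration against $m_0$ yields \eqref{weak} for $\mu$.
\end{proof}

\subsection{Uniqueness of the solution}

\begin{proposition}\label{prop:uniq}
Every solution $m$ of \eqref{CE} equals $\mu$.
\end{proposition}
\begin{proof}
Let $\phi\in C_c^\infty(Q)$ be of any sign, and write $w=w^\eps$. Since $u^\eps=u-\eps w$, identity \eqref{key} reads
\begin{equation}\label{super}
-\partial_tw-b\cdot Dw=\phi+\frac\eps2|D_Gw|^2\ge\phi\qquad\text{a.e.\ in }Q .
\end{equation}
We claim that
\begin{equation}\label{dual}
\int_{\R^2}w(x,0)\,dm_0\ge\int_0^T\!\!\int_{\R^2}\phi\,dm(t)\,dt .
\end{equation}
Formally, this is \eqref{super} integrated against $m$. To justify it, let $\rho_\delta\ge0$ be a standard mollifier in $(x,t)$ and put $w_\delta=w*\rho_\delta$. At every $z\in\cD$ whose time coordinate lies in $(\delta,T-\delta)$, inequality \eqref{super} gives
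\[
(-\partial_tw_\delta-b\cdot Dw_\delta)(z)\ge(\phi*\rho_\delta)(z)-\|Dw\|_\infty\int_{\cD}|b(z)-b(z')|\,\rho_\delta(z-z')\,dz' .
\]
By Lemma \ref{lem:drift}-(1), the right-hand side is bounded and tends to $\phi(z)$ as $\delta\to0$. Take $\psi=\chi(t)w_\delta$ in \eqref{weak}, with $0\le\chi\in C_c^\infty(0,T)$ and $\delta$ small. Dominated convergence gives
\[
\int_0^T\chi'(t)\int_{\R^2}w\,dm(t)\,dt\ge\int_0^T\chi(t)\int_{\R^2}\phi\,dm(t)\,dt .
\]
So the continuous function $t\mapsto\int w\,dm(t)$ has distributional derivative at most $-\int\phi\,dm(t)$. It vanishes at $T$, and \eqref{dual} follows.

Now let $\eps\to0$. For $x\in E$ and $t=0$, Lemma \ref{lem:basic}-(2) and Corollary \ref{cor:unique} give $\gamma^\eps\to\gamma_x$ uniformly. By \eqref{sandwich},
\[
w^\eps(x,0)\to\int_0^T\phi(\gamma_x(t),t)\,dt,\qquad|w^\eps|\le T\|\phi\|_\infty .
\]
Thus \eqref{dual} becomes
\[
\int_0^T\!\!\int_{\R^2}\phi\,d\mu(t)\,dt\ge\int_0^T\!\!\int_{\R^2}\phi\,dm(t)\,dt .
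\]
Replacing $\phi$ by $-\phi$, we get equality. Both curves are continuous, so $m(t)=\mu(t)$ for all $t$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m\in C^0([0,T];\cP_1)$ set $f(x,t)=F(x,m(t))$ and $g(x)=G(x,m(T))$. By (H1)--(H3), these costs satisfy Hypothesis \ref{hyp} with $K$ independent of $m$. Let $\mathcal T(m)$ be the corresponding curve $\mu$ of Section \ref{sec:CE}.

1. Let $B$ be a closed ball containing all points within distance $LT$ of the support of $m_0$. Let $\mathcal C$ be the set of $L$-Lipschitz curves $m:[0,T]\to\cP_1$ with $m(0)=m_0$ and every $m(t)$ supported in $B$. We view it in the Banach space $C^0([0,T];\mathrm{Lip}(B)^*)$, whose topology on $\mathcal C$ is that of uniform convergence for ${\bf d}_1$. The set $\mathcal C$ is nonempty, convex and, by the Ascoli--Arzel\`a theorem, compact. The bounds $|\gamma_x'|\le L$ and \eqref{lip} show that $\mathcal T(\mathcal C)\subset\mathcal C$.

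Let $m_n\to m$ in $\mathcal C$. By (H1) the costs converge pointwise. For a.e.\ $x$, Corollary \ref{cor:unique} applies to all these problems at once, and by Lemma \ref{lem:basic}-(2) the optimal trajectories $\gamma_x^n$ converge uniformly to $\gamma_x$. Since $\|\gamma_x^n-\gamma_x\|_\infty\le2LT$, dominated convergence gives
\[
\sup_t{\bf d}_1\big(\mathcal T(m_n)(t),\mathcal T(m)(t)\big)\le\int_{\R^2}\|\gamma_x^n-\gamma_x\|_\infty\,m_0(x)\,dx\to0 .
\]
So $\mathcal T$ is continuous, and by Schauder's theorem it has a fixed point $m$. Let $u$ be the associated value function. By Lemma \ref{lem:HJ} and Theorem \ref{thm:CE}, $(u,m)$ solves \eqref{MFG}.

2. Let $(u,m)$ be any solution. By Lemma \ref{lem:HJ}, $u$ is the value function for the costs associated with $m$. Then $m$ solves \eqref{CE}, and Theorem \ref{thm:CE} gives $m=\mu$. All the assertions now follow from that theorem, Corollary \ref{cor:unique} and \eqref{lip}.
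\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMMT} Y. Achdou, P. Mannucci, C. Marchi, N. Tchou, \emph{Deterministic mean field games with control on the acceleration}, arXiv:1908.03330.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

\bibitem{CC} P. Cannarsa, R. Capuani, \emph{Existence and uniqueness for mean field games with state constraints}, in PDE models for multi-agent phenomena, Springer, 2018.

\bibitem{CM} P. Cannarsa, C. Mendico, \emph{Mild and weak solutions of Mean Field Games problem for linear control systems}, arXiv:1907.02654.

\bibitem{CS} P. Cannarsa, C. Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem{C} P. Cardaliaguet, \emph{Notes on Mean Field Games} (from P.-L. Lions' lectures at Coll\`ege de France), 2012.

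\bibitem{CH} P. Cardaliaguet, S. Hadikhanloo, \emph{Learning in mean field games: the fictitious play}, ESAIM Control Optim. Calc. Var. 23 (2017), 569--591.

\bibitem{CCS} E. Carlini, V. Coscetti, F. J. Silva, \emph{First-order mean field games with time-measurable and $C^{1,1}$ Hamiltonians: analysis and approximation}, arXiv:2610.28335.

\bibitem{EZ} C. Esteve-Yag\"ue, E. Zuazua, \emph{Differentiability with respect to the initial condition for Hamilton--Jacobi equations}, arXiv:2110.11845.

\bibitem{G} W. Gangbo, \emph{An elementary proof of the polar factorization of vector-valued functions}, Arch. Rational Mech. Anal. 128 (1994), 381--399.

\bibitem{GS} J. Gianatti, F. J. Silva, \emph{Approximation of deterministic mean field games with control-affine dynamics}, arXiv:2212.09854.

\bibitem{HMC} M. Huang, R. P. Malham\'e, P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

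\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{LT} C.-T. Lin, E. Tadmor, \emph{$L^1$-stability and error estimates for approximate Hamilton--Jacobi solutions}, Numer. Math. 87 (2001), 701--735.

\bibitem{MMMT} P. Mannucci, C. Marchi, C. Mariconda, N. Tchou, \emph{Non-coercive first order Mean Field Games}, arXiv:1811.12710 (we refer to the 2018 version); J. Differential Equations 269 (2020).

\bibitem{MMT} P. Mannucci, C. Marchi, N. Tchou, \emph{Non coercive unbounded first order Mean Field Games: the Heisenberg example}, J. Differential Equations 309 (2022), 809--840.

\bibitem{YZ} J. Yong, X. Y. Zhou, \emph{Stochastic controls: Hamiltonian systems and HJB equations}, Springer, 1999.

\end{thebibliography}
\end{document}
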